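\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\mathcal E}
\newcommand{\X}{\overline X}
\newcommand{\hX}{\widehat X}
\newcommand{\hR}{\widehat R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tol}{\mathrm{tol}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{hypo}[theo]{Hypothesis}
\numberwithin{equation}{section}

\title{Optimal strong convergence rates for the CEV and SABR models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the strong rates of approximation for the CEV and SABR models
\[
dX_t=b(X_t)\,dt+A_tX_t^\alpha\,dW_t,\qquad b(0)=0,
\]
with absorption at zero, for every $\alpha\in(0,1)$ and in every $L^p$, $p\ge1$. The Milstein scheme converges with order $\min\{1,\frac1{4p\alpha(1-\alpha)}\}$ if $\alpha\ge\frac12$, and $\frac1{2p(1-\alpha)}$ if $\alpha\le\frac12$. For the CEV model no method on a uniform grid does better, so the mean-square order is one exactly when $\alpha\ge(2+\sqrt2)/4$. For $\alpha\ge\frac12$ step-size control does not help either, whereas a method that may refine its past steps has order one for all $\alpha$ and $p$. For the SABR model we find the order of the Euler scheme and prove that it is optimal among methods based on equidistant increments. Finally, we give a multilevel Monte Carlo estimator with path splitting that attains the canonical complexity for every $\alpha$, in spite of these barriers.
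\end{abstract}

\section{Introduction and main results}

For a scalar SDE with smooth coefficients, the Milstein scheme has strong order one in every $L^p$. Bossy and Olivero \cite{BO} observed that it is therefore often recommended for the constant elasticity of variance (CEV) model and for the SABR model \cite{SABR}, although its rate for these models was not known. They proved order one for a symmetrized scheme when the diffusion coefficient is $\sigma x^\alpha$, $\alpha\ge\frac12$, and the drift at zero is large enough. This hypothesis keeps the solution positive. In the CEV and SABR models themselves the drift vanishes at zero, which is an absorbing boundary. The present paper settles the question for these models.

Let $(B,B^\perp)$ be a planar Brownian motion and $W=\rho B+\sqrt{1-\rho^2}B^\perp$. On $[0,T]$ we consider
\begin{equation}\label{sde}
X_t=x_0+\int_0^tb(X_u)\,du+\int_0^tA_uX_u^\alpha\,dW_u,\qquad A_t=\sigma e^{\xi B_t-\xi^2t/2},
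\end{equation}
where $X$ stays at zero once it gets there. We speak of the \emph{CEV case} if $\xi=0$, and then take $B=W$. We speak of the \emph{SABR case} if $\xi>0$ and $|\rho|<1$. The following is assumed throughout.

\begin{hypo}\label{hyp}
We have $\alpha\in(0,1)$, $x_0,\sigma>0$, $\xi\ge0$ and $|\rho|\le1$. The drift is continuous on $[0,\infty)$ and $\mathcal C^3$ on $(0,\infty)$, with $b(0)=0$ and $|b'(x)|+x|b''(x)|\le K$.
\end{hypo}

Linear drifts satisfy the hypothesis. The coefficients are locally Lipschitz on $(0,\infty)$ and grow at most linearly, so the absorbed solution exists and is pathwise unique.

For the Euler scheme in the CEV case, the results of Yan \cite{Yan} and of Gy\"ongy and R\'asonyi \cite{GR} give the $L^1$ order $\alpha-\frac12$ when $\alpha>\frac12$, and a logarithmic rate when $\alpha=\frac12$. Mickel and Neuenkirch \cite{MN} improve this order under an inverse moment condition, which fails for an absorbed process. Convergence in law is proved in \cite{AKL,CK}. The first-order results in \cite{Al,NS,BO} require an unattainable boundary. For the Cox--Ingersoll--Ross process, where $\alpha=\frac12$ and $b(0)>0$, an attainable reflecting boundary is treated in \cite{HH1,HH2,HJ}. We know of no earlier strong rate for \eqref{sde} with $\alpha<\frac12$, none in the SABR case, and none for the Milstein scheme.

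\subsection{The absorbed Euler and Milstein schemes}

Two exponents govern the results:
\[
\nu=\frac1{2(1-\alpha)},\qquad
p_*=\begin{cases}\dfrac1{4\alpha(1-\alpha)},&\alpha\ge\frac12,\\ 1,&\alpha\le\frac12.\end{cases}
\]
Let $h=T/N$ and $t_k=kh$. On $[t_k,t_{k+1}]$ write $\Delta W_t=W_t-W_{t_k}$, $\Delta B_t=B_t-B_{t_k}$ and $J_t=\int_{t_k}^t\Delta B_u\,dW_u$. We treat both schemes at once, with
\[
(\iota,q)=(0,\tfrac12)\ \text{ for Euler},\qquad(\iota,q)=(1,1)\ \text{ for Milstein}.
\]
Set $\X_0=x_0$. Given $y=\X_{t_k}$, put $\X_{t_{k+1}}=0$ if $y\le\ell_h$, and otherwise
\begin{equation}\label{scheme}
\X_{t_{k+1}}=\Big(y+b(y)h+A_{t_k}y^\alpha\Delta W_{t_{k+1}}
+\iota\Big[\frac\alpha2A_{t_k}^2y^{2\alpha-1}(\Delta W_{t_{k+1}}^2-h)+\xi A_{t_k}y^\alpha J_{t_{k+1}}\Big]\Big)^+.
\end{equation}
The threshold is $\ell_h=0$, with one exception. For the Milstein scheme with $\alpha<\frac12$, whose correction term is singular at zero, we take $\ell_h=h^\nu$. Since $\sqrt h=(h^\nu)^{1-\alpha}$, in all cases
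\begin{equation}\label{thr}
\iota\sqrt h\,y^{2\alpha-1}\le(y\vee h^\nu)^\alpha\qquad\text{for }y>\ell_h.
\end{equation}

\subsubsection*{Moments and comparison}

The letters $c,C$ denote positive constants that do not depend on $h$. In Lemma \ref{mom}, Section \ref{prescheme}, Section \ref{upper} and the corresponding proofs, they do not depend on $(x_0,\sigma)$ either. We write $C_0$ for a constant of the form $C(1+x_0+\sigma)^C$, with $C$ of this kind. The next two lemmas are proved in the Appendix.

\begin{lem}\label{mom}
The variable $\Xi=1+\sup_{t\le T}X_t+\max_k\X_{t_k}$ satisfies $\E\,\Xi^m\le C_0$ for every $m\ge1$.
\end{lem}

\begin{lem}\label{comp}
Let $X^x,X^y$ be the solutions started from $0\le x\le y$. Then $D=X^y-X^x$ is nonnegative, $e^{-Kt}D_t$ is a supermartingale, and $e^{Kt}D_t$ is a submartingale.
\end{lem}

\subsection{Strong rate of convergence}

Define
\[
r_q(p)=\min\Big\{q,\ \frac{qp_*}p,\ \frac\nu p\Big\}.
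\]

\begin{theo}\label{main}
For every $p\ge1$ and $\eps>0$,
\[
\Big\|\max_{k\le N}|X_{t_k}-\X_{t_k}|\Big\|_p\le C_0\,h^{r_q(p)-\eps}.
\]
If $1\le p<p_*$, then $r_q(p)=q$ and the bound holds with $\eps=0$.
\end{theo}

To discuss optimality we use three classes of approximations of $X_T$. The class $\mathcal U_n$ consists of all measurable functions of $(W_{kT/n},B_{kT/n})_{k\le n}$. In the CEV case, $\mathcal A_n$ consists of all methods that evaluate $W$ at most $n$ times on average. Each evaluation time in $[0,T]$, the decision to stop, and the output are measurable functions of the values already seen; see \cite[Section 4]{HHM}. The subclass $\mathcal S_n$ consists of the methods whose evaluation times increase. It contains every step-size control that does not reject steps. A class $\mathcal C_n$ \emph{has order} $r$ if
\[
\inf_{\hX\in\mathcal C_n}\|X_T-\hX\|_p=n^{-r+o(1)}.
\]

\begin{theo}\label{opt}
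Let $p\ge1$.

(i) In the CEV case the orders are
\[
\renewcommand{\arraystretch}{1.8}
\begin{array}{c|c|c|c}
&\mathcal U_n&\mathcal S_n&\mathcal A_n\\\hline
\alpha\ge\frac12&\min\big\{1,\frac1{4p\alpha(1-\alpha)}\big\}&\min\big\{1,\frac1{4p\alpha(1-\alpha)}\big\}&1\\\hline
\alpha<\frac12&\frac1{2p(1-\alpha)}&\frac1p&1
\end{array}
\]
The Milstein scheme attains the order of $\mathcal U_n$.

(ii) In the SABR case $\mathcal U_n$ has order $\frac12\min\{1,p_*/p\}$, and the Euler scheme attains it.
\end{theo}

The main use of strong rates is multilevel Monte Carlo. Its usual analysis gives the cost $O(\tol^{-2})$ when the mean-square order exceeds $\frac12$. By Theorem \ref{opt}, no method in $\mathcal U_n$ has this property when $\alpha\le\frac12$. The canonical cost can nevertheless be reached. We count one unit of cost per time step, including the draw of $(\Delta W,\Delta B,J)$. The integral $J$ is needed only for the Milstein scheme with $\xi>0$; see \cite{GL} for its simulation.

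\begin{theo}\label{mlmc}
Let $f$ be Lipschitz. For all parameters, the estimator of Section \ref{secmlmc} computes $\E f(X_T)$ with root mean square error $\tol$. Its expected cost is $O(\tol^{-2})$ with the Milstein scheme, and $O(\tol^{-2-\eps})$ for every $\eps>0$ with the Euler scheme.
\end{theo}

\paragraph{About the exponents.}
The exponent $\nu$ describes the layer $[0,h^\nu]$, which a uniform grid cannot resolve. The exponent $p_*$ describes the exact equation. Two solutions at distance $\Delta$ can be driven apart while they linger near zero, and the probability of this is about $\Delta^{p_*}$. An error made far from the boundary may thus be amplified much later, which step-size control cannot foresee. In particular, the Milstein scheme has mean-square order one for the CEV model if and only if $\alpha\ge(2+\sqrt2)/4\approx0.854$.

\paragraph{About the methods.}
As in \cite{BO}, we first bound a weighted error and then remove the weight. The weight $\exp(-C\int X^{2\alpha-2}dt)$ used there vanishes upon absorption, so we use a power of the current position instead. Products of powers of a flow and of its derivative are a standard tool for Loewner flows \cite{RS}. The passage from $L^1$ to $L^p$ by interpolation is used in \cite{HH2}. Our lower bounds compare Brownian motions that agree at the observation times, as in \cite{HJ,MY}. They also use the theorem of \cite{HHM} and the mechanism found by Clark and Cameron \cite{CC}. Adaptive methods are known to beat uniform grids for the one-dimensional squared Bessel process \cite{HH1}. Path splitting has been used in multilevel estimators at exit times \cite{GB} and at deterministic times \cite{GH}. Here it is triggered by the size of the coupling error.

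\medskip
Section \ref{pre} states the preliminary lemmas. Theorems \ref{main}, \ref{opt} and \ref{mlmc} are proved in Sections \ref{upper}, \ref{lower} and \ref{secmlmc}. Section \ref{proofs} contains the proofs of the lemmas.

\section{Some preliminary results}\label{pre}

\subsection{Results for the scheme}\label{prescheme}

Let $\zeta$ be the first grid time at which $\X\le\ell_h$, or $T$ if there is none. Put $Y_0=x_0$. For $t_k<\zeta$, $y=\X_{t_k}$ and $t\in[t_k,t_{k+1}]$, define
\begin{equation}\label{Y}
\begin{split}
Y_t={}&y+b(y)(t-t_k)+A_{t_k}y^\alpha\Delta W_t\\
&+\iota A_{t_k}y^\alpha\Big[\frac\alpha2A_{t_k}y^{\alpha-1}\big(\Delta W_t^2-(t-t_k)\big)+\xi J_t-b'(y)(t_{k+1}-t)\Delta W_t\Big].
\end{split}
\end{equation}
The last term vanishes at both ends of the step; it makes the drift of $Y$ accurate to order one. Thus $Y$ is continuous on $[0,\zeta]$, $\X_{t_k}=Y_{t_k}^+$ for $t_k\le\zeta$, and $\X_{t_k}=0$ afterwards. When $Y_t>0$ we set
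\[
\kappa_t=A_tY_t^{\alpha-1},\qquad\Lambda_t=1+\kappa_t^2.
\]
The noise in a step is measured by
\[
\chi_{k,t}=1+h^{-1/2}\sup_{t_k\le u\le t\wedge t_{k+1}}\big(|\Delta W_u|+|\Delta B_u|+|J_u|^{1/2}\big),\qquad\chi_k=\chi_{k,t_{k+1}}.
\]
The variable $\chi_k$ is independent of $\F_{t_k}$, has all moments, and has a law that depends on neither $k$ nor $h$. Hence the continuous process $\Gamma_t=\sup_{u\le t}A_u\vee\max_{t_k\le t}\chi_{k,t}$ satisfies
\begin{equation}\label{Gamma}
\E\,\Gamma_T^m\le C_0/h\qquad\text{for every }m\ge1.
\end{equation}
Fix $\eps_0\in(0,1)$ and put
\[
y_h=h^{\nu(1-\eps_0)},\qquad
\tau_0=T\wedge\inf\{t:\Gamma_t\ge h^{-\eps_0/10}\},\qquad
\tau_1=\tau_0\wedge\inf\{t:Y_t\le y_h\}.
\]
The next three lemmas hold for $h\le h_0$, where $h_0<1$ does not depend on $(x_0,\sigma)$. Note that $\tau_1\le\zeta$.

\begin{lem}[Relative local error]\label{local}
Let $t_k<\tau_1$ and $t_k\le t\le t_{k+1}\wedge\tau_1$. Then $h\Lambda_{t_k}\le1$, the ratios $Y_t/Y_{t_k}$ and $A_t/A_{t_k}$ lie in $[\frac12,2]$, and
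\[
dY_t=\big(b(Y_t)+\beta_tY_t\big)dt+\kappa_tY_t(1+\delta_t)\,dW_t,\qquad
|\beta_t|+|\delta_t|\le C\min\big\{(h\Lambda_t)^q\chi_k^2,\ h^{\eps_0/4}\big\}.
\]
\end{lem}

\begin{lem}[Time spent near zero]\label{occ}
For $m\ge0$, $s\in(0,1)$ and $a\in(0,1]$,
\[
\E\int_0^{\tau_1}\big(A_t^mY_t^s\Lambda_t+Y_t^a\big)dt\le C_0.
\]
\end{lem}

\begin{lem}[Escape from zero]\label{esc}
For every stopping time $\tau\le\tau_1$ and every $r>0$,
\[
\P\Big(\sup_{t\ge\tau}X_t\vee\max_{t_k\ge\tau}\X_{t_k}>r,\ \tau_0=T\ \Big|\ \F_\tau\Big)\le C\,\frac{X_\tau+Y_\tau+y_h}r.
\]
\end{lem}

For the multilevel estimator we compare the schemes $\X^h$ and $\X^{2h}$ driven by the same noise. Let $\Theta$ be the largest of the variables $\Gamma_T$ and $\Xi$ for these two step sizes. Applying \eqref{Gamma} and Lemma \ref{mom} with a large exponent gives
\begin{equation}\label{Theta}
\|\Theta\|_m\le C_0h^{-\eps}\qquad\text{for all }m\ge1,\ \eps>0.
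\end{equation}

\begin{lem}[Two step sizes]\label{two}
The gaps $D_k=|\X^h_{2kh}-\X^{2h}_{2kh}|$ satisfy $D_{k+1}\le C\Theta^C(D_k+h^{1\wedge\nu})$.
\end{lem}

\subsection{Results for the exact process}

Before absorption, $R=X^{1-\alpha}/(1-\alpha)$ solves
\begin{equation}\label{lamp}
dR_t=A_t\,dW_t+\Big(g(R_t)-\frac{\mu A_t^2}{R_t}\Big)dt,\qquad\mu=\nu-\tfrac12>0,
\end{equation}
where $g(R)=b(X)X^{-\alpha}$. Conversely $X=((1-\alpha)R)^{2\nu}$. Since $g'(R)=b'(X)-\alpha b(X)/X$, Hypothesis \ref{hyp} gives
\[
|g(r)|\le Kr,\qquad|g'(r)|\le2K,\qquad|g''(r)|\le C/r.
\]
In the next two lemmas $L\ge1$ is fixed, and $c$ is uniform in $0\le x<y\le L$ and $\sigma\in[1/L,L]$.

\begin{lem}\label{abs}
In the CEV and SABR cases, $\P(X^y_{T/8}=0)\ge c$.
\end{lem}

\begin{lem}\label{small}
Let $\alpha<\frac12$, $p\ge1$, $s\in(0,1)$ and $D=X^y-X^x$. For all $t\in[T/2,T]$ and all stopping times $\theta$,
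\[
(\E D_t^p)^s\ge c\,\E\big[D_\theta^p\,(X^y_\theta)^{-s(p-1)};\ \theta\le T/4,\ X^y_\theta>0\big].
\]
\end{lem}

\section{Proof of the main Theorem \ref{main}}\label{upper}

By Lemma \ref{mom} we may assume that $h$ is small. Choose exponents $\gamma$ and $a$ as follows:
\[
\begin{array}{lll}
\alpha>\frac12:&1<\gamma<p_*,&a=\frac12+\gamma(1-\alpha);\\[3pt]
\alpha\le\frac12:&0<\gamma<1\wedge(\nu/q),&a=1.
\end{array}
\]
In the first case $\gamma(1-\alpha)<1/(4\alpha)<\frac12$. So in both cases
\[
a\le1,\qquad q\gamma<\nu,\qquad s:=a-q\gamma/\nu\in(0,1).
\]
The decisive fact is that
\begin{equation}\label{Q}
Q:=(a-\gamma+\gamma\alpha)^2-(a-\gamma)-\gamma\alpha^2=
\begin{cases}\gamma\alpha(1-\alpha)-\frac14,&\alpha>\frac12,\\ \gamma(\gamma-1)(1-\alpha)^2,&\alpha\le\frac12,\end{cases}
\end{equation}
is strictly negative. We take $\eps_0=1-q\gamma/\nu$, so that $y_h=h^{q\gamma}$.

\subsection{The weighted error}

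On $[0,\tau_1]$ define
\[
\e_t=X_t-Y_t,\qquad U_t=(h\Lambda_t)^qY_t,\qquad S_t=\e_t^2+U_t^2,\qquad\Phi_t=Y_t^{a-\gamma}S_t^{\gamma/2}.
\]
For $\eta\in(0,\frac12)$ let $\tau=\tau_1\wedge\inf\{t:|\e_t|\ge\eta Y_t\}$.

\begin{prop}\label{weighted}
If $\eta$ and $h$ are small enough, then $\E\,\Phi_{\theta\wedge\tau}\le C_0h^{q\gamma}$ for every stopping time $\theta$.
\end{prop}

\begin{proof}
Let $t<\tau$ lie in the step $[t_k,t_{k+1})$. We have $A(X^\alpha-Y^\alpha)=\hat\alpha\kappa\,\e$, where $|\hat\alpha_t-\alpha|\le C\eta$. By Lemma \ref{local},
\[
d\e=\big(b(X)-b(Y)-\beta Y\big)dt+\kappa(\hat\alpha\,\e-\delta Y)\,dW.
\]
Both $dY/Y$ and $dA/A$ have drift $O(1)$ and diffusion coefficient $O(\sqrt\Lambda)$. By It\^o's formula, $d\kappa/\kappa$, $d\Lambda/\Lambda$ and $d(U^2)/U^2$ have drift $O(\Lambda)$ and diffusion coefficients $O(\sqrt\Lambda)$.

Put $\psi=U/\sqrt S\in(0,1]$. Then $\e^2/S=1-\psi^2$ and $(|\beta|+|\delta|)Y\le C\chi_k^2\psi\sqrt S$. Therefore
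\[
\frac{dS}S=\big[\hat\alpha^2\kappa^2+O(1)+O(\Lambda\psi\chi_k^4)\big]dt+2\hat\alpha\kappa\,dW+O(\sqrt\Lambda\,\psi\chi_k^2)\cdot d(B,B^\perp).
\]
By It\^o's formula again, the drift of $d\Phi/\Phi$ is
\[
\frac{\kappa^2}2\Big[(a-\gamma)(a-\gamma-1)(1+\delta)^2+2(a-\gamma)\gamma\hat\alpha(1+\delta)+\gamma(\gamma-1)\hat\alpha^2\Big]+O(1)+O(\Lambda\psi\chi_k^4).
\]
The bracket equals $Q+O(\eta+h^{\eps_0/4})$, which is at most $Q/2<0$ for small $\eta$ and $h$. As $\kappa^2=\Lambda-1$, the drift of $\Phi$ is at most
\[
C\Phi+\Lambda\Phi\,(C\psi\chi_k^4-c).
\]
The last term is positive only if $\psi^{-1}\le C\chi_k^4$. Since $\Phi=Y^a(h\Lambda)^{q\gamma}\psi^{-\gamma}$, the drift is at most
\[
C\Phi+Ch^{q\gamma}\chi_k^{4\gamma+4}F,\qquad F:=Y^a\Lambda^{1+q\gamma}\le C\big(Y^a+A^{2q\gamma}Y^s\Lambda\big).
\]

By Lemma \ref{local}, $F$ changes by at most a constant factor within a step, up to time $\tau_1$. Apply It\^o's formula to $e^{-Ct}\Phi_t$, localize, and use Fatou's lemma and the independence of $\chi_k$ and $\F_{t_k}$. This gives
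\[
\E\,\Phi_{\theta\wedge\tau}\le C\Phi_0+Ch^{q\gamma}\sum_{k<N}h\,\E[F_{t_k};\ t_k<\tau_1].
\]
For $k\ge1$ we have $hF_{t_k}\le C\int_{t_{k-1}}^{t_k}F_t\,dt$ on $\{t_k<\tau_1\}$. These terms sum to at most $C_0$ by Lemma \ref{occ}. The term $k=0$ is at most
\[
x_0^a\Lambda_0^{q\gamma}\le C(x_0^a+\sigma^{2q\gamma}x_0^s)\le C_0.
\]
Finally $\Phi_0=h^{q\gamma}x_0^a\Lambda_0^{q\gamma}\le C_0h^{q\gamma}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\e^*=\max_k|X_{t_k}-\X_{t_k}|$ and $\bar\gamma=\gamma\vee1$. We claim that for $r>0$ and $L\ge1$,
\begin{equation}\label{tail}
\P(\e^*>r,\ \Xi\le L)\le C_0h^{q\gamma}(L/r)^{\bar\gamma}.
\end{equation}
Since $\e^*\le\Xi$, we may assume $r\le L$. By \eqref{Gamma}, $\P(\tau_0<T)\le C_0h^{q\gamma}$, so we may work on $\{\tau_0=T\}$. Let $\theta$ be the first grid time at which the error exceeds $r$.

Suppose first that $\theta\le\tau$ and $\Xi\le L$. Then $r<|\e_\theta|\le Y_\theta\le L$, so
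\[
\Phi_\theta\ge Y_\theta^{a-\gamma}r^\gamma\ge(r/L)^{\bar\gamma}.
\]
Proposition \ref{weighted} and Markov's inequality give the required bound for this event.

Suppose next that $\tau<\theta\le T$. Then $X$ or $\X$ exceeds $r$ after $\tau$. We have $X_\tau\le2Y_\tau$, and either $Y_\tau\le y_h$ or $|\e_\tau|=\eta Y_\tau$. In the latter case $\Phi_\tau\ge\eta^\gamma Y_\tau^a$. By Lemma \ref{esc} and $a\le1$, the conditional probability given $\F_\tau$ is at most
\[
1\wedge\frac{C(Y_\tau+y_h)}r\le\frac{Cy_h}r+\frac{C\Phi_\tau}{r^a}.
\]
Its expectation is at most $C_0h^{q\gamma}L/r$. This proves \eqref{tail}.

Take $r=vh^{q\gamma/\bar\gamma}$ and $L=v^\eps$, with $v\ge1$. Together with Lemma \ref{mom}, we get
\[
\P\big(\e^*>vh^{q\gamma/\bar\gamma}\big)\le C_0v^{-\bar\gamma(1-\eps)}.
\]
Hence
\begin{equation}\label{low}
\E(\e^*)^m\le C_0h^{mq\gamma/\bar\gamma}\qquad\text{for }0<m<\bar\gamma.
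\end{equation}
If $1\le p<p_*$, then $\alpha>\frac12$. Choosing $\gamma\in(p,p_*)$ and $m=p$ gives $\|\e^*\|_p\le C_0h^q$. If $p\ge p_*$, then $p\ge\bar\gamma$, and H\"older's inequality yields
\begin{equation}\label{interp}
\E(\e^*)^p\le\E\big[(\e^*)^{m(1-\eps)}\,\Xi^p\big]\le C_0\big(\E(\e^*)^m\big)^{1-\eps}.
\end{equation}
We conclude from \eqref{low}, with $m$ close to $\bar\gamma$ and $q\gamma$ close to $qp_*\wedge\nu$.\qed

\section{Proof of the optimality Theorem \ref{opt}}\label{lower}

\subsection{Separation of nearby solutions}

\begin{prop}\label{sep}
Consider the CEV or the SABR case, and let $p,L\ge1$ and $\eps>0$. There is $c>0$ such that, for $y,\sigma\in[1/L,L]$, $0\le x<y$ and $t\in[T/2,T]$,
\[
\E(X^y_t-X^x_t)^p\ge c\,(y-x)^{(p\wedge p_*)+\eps}.
\]
\end{prop}

\begin{proof}
Put $\Delta=y-x$ and $D=X^y-X^x$. Lemma \ref{comp} and Jensen's inequality give $\E D_t^p\ge c\Delta^p$. It remains to obtain the exponent $p_*+\eps$. By monotonicity in $x$ we may assume that $\Delta$ is small.

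Let $R^x\le R^y$ be the transformed processes, and let $I(u)=\int_0^u(A_z/R^y_z)^2dz$. The noise cancels in $R^y-R^x$. By \eqref{lamp}, the logarithmic derivative of this difference is at least $\mu A^2/(R^xR^y)-2K$. Hence
\begin{equation}\label{grow}
R^y_u-R^x_u\ge c\,\Delta\,e^{\mu I(u)}\qquad\text{as long as }R^x_u>0.
\end{equation}

Let $\theta_0$ be the time at which $R^y$ reaches $r_0=\Delta^\eps$. By Lemma \ref{abs}, $\P(\theta_0\le T/8)\ge c$. By the Dambis--Dubins--Schwarz theorem, on an extension of the space there is a Brownian motion $\widetilde W$, independent of $\F_{\theta_0}$, such that
\[
\big|\log(R^y_u/r_0)-\widetilde W_v+\nu v\big|\le KT,\qquad v=I(u)-I(\theta_0),
\]
for $u\in[\theta_0,T]$ before the absorption of $R^y$. Set
\[
\omega=\nu\wedge(2\nu-1),\qquad v_1=\frac{\log(1/\Delta)}{\mu+\nu-\omega},
\]
and consider the event
\[
E=\{\theta_0\le T/8\}\cap\Big\{\sup_{v\le v_1}|\widetilde W_v-\omega v|\le H\Big\}\cap\Big\{\inf_{u\le T}A_u^2\ge\Delta^\eps\Big\}.
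\]
A Brownian motion stays in $[-H,H]$ until time $v_1$ with probability at least $ce^{-\pi^2v_1/(8H^2)}$. The third event fails with probability $O(\Delta^m)$ for every $m$. So, for a large constant $H$, the Cameron--Martin formula gives
\begin{equation}\label{tube}
\P(E)\ge c\,e^{-(\omega^2/2+\eps)v_1}.
\end{equation}

On $E$, as long as $u\le T$ and $v\le v_1$, we have $R^y_u\asymp r_0e^{-(\nu-\omega)v}$, and hence $I'(u)\ge c\Delta^{-\eps}$. The stopping time $\theta$ at which $v$ reaches $v_1$ is therefore at most $T/4$ on $E$. If $R^x_\theta$ were positive, \eqref{grow} would give
\[
c\,\Delta e^{\mu v_1}\le Cr_0e^{-(\nu-\omega)v_1},
\]
that is, $c\le Cr_0$. This is false for small $\Delta$. So on $E$ the lower solution has been absorbed by time $\theta$, and
\[
D_\theta=X^y_\theta\asymp\big(r_0e^{-(\nu-\omega)v_1}\big)^{2\nu}.
\]

If $\alpha\ge\frac12$, then $\omega=\nu$ and $\nu^2/(2\mu)=p_*$. Lemma \ref{comp} and \eqref{tube} give
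\[
\E D_t^p\ge c\,\E D^p_{\theta\wedge t}\ge c\,\Delta^{2\nu p\eps}\,\Delta^{p_*+\eps/\mu}.
\]
If $\alpha<\frac12$, then $\omega=2\nu-1$ and $v_1=2\log(1/\Delta)$. Lemma \ref{small} gives
\[
(\E D_t^p)^s\ge c\,\Delta^{(2\nu-1)^2+2\eps}\big(\Delta^{4\nu(1-\nu)+2\nu\eps}\big)^{p-s(p-1)},
\]
and $(2\nu-1)^2+4\nu(1-\nu)=1=p_*$. In both cases the exponent tends to $p_*$ as $\eps\downarrow0$ and $s\uparrow1$.
\end{proof}

\subsection{Lower bounds}

Suppose that two copies of the driving noise give a method the same observations, and let $X,X'$ be the two solutions. The outputs coincide, so
\begin{equation}\label{couple}
2\,\|X_T-\hX\|_p\ge\|X_T-X_T'\|_p.
\end{equation}

\subsubsection*{The classes $\mathcal A_n$ and $\mathcal S_n$}

We use the following result of Hefter, Herzwurm and M\"uller-Gronbach \cite[Theorem 3 and Section 5.2]{HHM}. Let $X$ solve $dX=b(X)dt+\varsigma(X)dW$ on $[0,T']$. Assume that $b$ and $\varsigma$ are $\mathcal C^3$ on an open interval $I$, that $\varsigma$ and $b'\varsigma-b\varsigma'-\frac12\varsigma^2\varsigma''$ have no zero in $I$, and that $\P(X_u\in I)>0$ for some $u<T'$. Then there are $c,c_1>0$ such that
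\begin{equation}\label{hhm}
\P(|X_{T'}-\hX|\ge c/n)\ge c_1\qquad\text{for all $n$ and all }\hX\in\mathcal A_n.
\end{equation}
For $\varsigma(x)=\sigma x^\alpha$ the expression above equals
\[
\sigma x^\alpha\Big(b'(x)-\alpha\frac{b(x)}x+\frac{\alpha(1-\alpha)}2\sigma^2x^{2\alpha-2}\Big).
\]
It is positive on some interval $I=(0,x_1)$. By Lemma \ref{abs} and continuity of the paths, $\P(X_u\in I)>0$ for some rational $u<T/8$. So \eqref{hhm} holds for $T'=T$ and for $T'=T/2$. The first choice gives the lower bound for $\mathcal A_n$.

Now take a method in $\mathcal S_n$. Let $\mathcal G$ be generated by $W_{T/2}$ and by the evaluations in $[0,T/2]$. Since the evaluation times increase, these data come from a sequential procedure on $[0,T/2]$ with at most $n+1$ evaluations on average. The output is a function of these data and of the increments of $W$ after $T/2$.

Resample $W|_{[0,T/2]}$ conditionally on $\mathcal G$, and keep the later increments. Given the auxiliary randomness used for resampling, $X'_{T/2}$ is a method in $\mathcal A_{n+1}$. Hence $\P(|X_{T/2}-X'_{T/2}|\ge c/n)\ge c_1$. Choose $L\ge\sigma\vee\sigma^{-1}$ such that $\P(X_{T/2}\notin\{0\}\cup[1/L,L])\le c_1/4$. With probability at least $c_1/2$, the gap is at least $c/n$ and the larger value lies in $[1/L,L]$. The Markov property and Proposition \ref{sep} give
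\[
\E|X_T-X_T'|^p\ge c\,n^{-(p\wedge p_*)-\eps}.
\]
By \eqref{couple} this is the lower bound for $\mathcal S_n$. For $\alpha\ge\frac12$ it is also the lower bound for $\mathcal U_n\subset\mathcal S_n$.

\subsubsection*{The class $\mathcal U_n$. CEV case with $\alpha<\frac12$}

Let $h=T/n$ be small, $\eps<\frac14$, $r=h^{1/2-\eps}$ and $w=h^{1/2-\eps/4}$. Let $t_k$ be the first grid time at which $R\le r$. By Lemma \ref{abs}, $\P(t_k\le T/4)\ge c$. On this event, obtain $W'$ from $W$ by changing the sign of the Brownian bridge over $[t_k,t_{k+1}]$. Otherwise put $W'=W$. Then $W'$ is a Brownian motion with the same grid values as $W$.

With probability tending to one, $W$ oscillates by at most $w$ on every step. Then, within one step, $R$ and $R'$ move by $O(w)=o(r)$ while they lie in $[r/2,2r]$. Hence both equal $r+O(w)$ on $[t_k,t_{k+1}]$. On this interval \eqref{lamp} gives
\[
R_t-R_t'=\sigma(W_t-W_t')+\frac{\mu\sigma^2}{r^2}\int_{t_k}^t\big(1+O(w/r)\big)(R_u-R_u')\,du.
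\]
The last term is $O(hw/r^2)=O(w^2/r)$. Substituting the identity into itself, we find
\[
R_{t_{k+1}}-R'_{t_{k+1}}=\frac{\mu\sigma^3}{r^2}\Big(\int_{t_k}^{t_{k+1}}(W_u-W_u')\,du+O(h^{3/2+\eps/2})\Big).
\]
Given $\F_{t_k}$, the integral is centred Gaussian with variance $h^3/3$. So with probability at least $c$ we have $t_{k+1}\le T/2$ and
\[
|X_{t_{k+1}}-X'_{t_{k+1}}|\ge ch^{\nu+2\eps},\qquad X_{t_{k+1}}\vee X'_{t_{k+1}}\le Ch^{\nu-2\nu\eps}.
\]
Restart at $t_{k+1}$ and apply Lemma \ref{small} with $\theta=0$. This bounds $\E|X_T-X_T'|^p$ from below by a power of $h$ whose exponent tends to $\nu$ as $\eps\downarrow0$ and $s\uparrow1$. Now use \eqref{couple}.

\subsubsection*{The class $\mathcal U_n$. SABR case}

Let $\eps\in(0,1)$ and $t_*=h\lceil h^{\eps-1}\rceil$. Change the sign of the bridges of $B^\perp$ on all steps in $[0,t_*]$, and keep $B$. This preserves the law of the noise, its grid values, and the process $A$. Put $Z_t=\int_0^tA\,dW-\int_0^tA\,dW'$. Given $B$, this is a centred Gaussian process. At grid times $t\le t_*$,
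\[
Z_t=2\sqrt{1-\rho^2}\int_0^t(A_u-\bar A_u)\,dB_u^\perp,
\]
where $\bar A$ is the time average of $A$ on each step. The grid values of $Z$, and its oscillations on single steps, are $O(\sqrt h)$ in every $L^m$. Moreover,
\[
\int_{t_k}^{t_{k+1}}(A_u-\bar A_u)^2du\ge\frac{\inf_{u\le t_*}A_u^2}{2h}\iint_{[t_k,t_{k+1}]^2}(\log A_u-\log A_v)^2du\,dv.
\]
The double integrals are i.i.d., with mean at least $\xi^2h^3/3$ and variance $O(h^6)$. So, with probability tending to one, $\mathrm{Var}(Z_{t_*}\mid B)\ge cht_*$. Consequently, with probability tending to one,
\[
|Z_{t_*}|\ge h^{1/2+3\eps/4},\qquad\sup_{t\le t_*}|Z_t|\le h^{1/2-\eps/8},
\]
and $R,R',A$ stay within a factor two of their initial values on $[0,t_*]$. On this event, \eqref{lamp} and Gronwall's lemma give
\[
|R_{t_*}-R'_{t_*}-Z_{t_*}|\le Ct_*\sup_{t\le t_*}|Z_t|\le Ch^{1/2+7\eps/8}.
\]
Hence $|X_{t_*}-X'_{t_*}|\ge ch^{1/2+\eps}$. Proposition \ref{sep}, applied from time $t_*$, yields
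\[
\E|X_T-X_T'|^p\ge c\,h^{(1/2+\eps)((p\wedge p_*)+\eps)}.
\]
By \eqref{couple} this is the lower bound in (ii).

\subsection{Upper bounds for adaptive methods}

Theorem \ref{main} gives the upper bounds for $\mathcal U_n$, and for $\mathcal S_n$ when $\alpha\ge\frac12$. For the remaining entries let $\xi=0$ and $\phi(r)=g(r)-\mu\sigma^2/r$. Then
\begin{equation}\label{phi}
\phi(r)\le Kr,\qquad\phi'\ge-2K,\qquad|\phi^{(j)}(r)|\le\frac{Cr^{1-j}}{1\wedge r^2}\quad(j=0,1,2).
\end{equation}
Let $h$ be small and $L_h=\log(1/h)$. Start from $u_0=0$ and $\hR_0=r\in[R_0/2,2R_0]$, and set
\[
u_{k+1}=T\wedge\big(u_k+h(1\wedge\hR_{u_k}^2)\big),\qquad
\hR_t=\hR_{u_k}+\phi(\hR_{u_k})(t-u_k)+\sigma(W_t-W_{u_k})\quad\text{on }[u_k,u_{k+1}].
\]
Stop as soon as $u_k=T$, or $\hR_{u_k}\le h$, or $k\ge L_h^3/h$. The output $\hX^{r,h}$ is $((1-\alpha)\hR_T)^{2\nu}$ if $u_k=T$ and $\hR_T>h$, and zero otherwise. By \eqref{phi} and Gronwall's lemma, $\hR\le C(1+\sup_{t\le T}|W_t|)$. So the output has bounded moments of all orders.

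Write $X^{[r]}$ for the exact solution whose transform starts at $r$. The error of this method is dominated by a small change of the initial value.

\begin{lem}\label{bracket}
Let $\Delta_h=hL_h^7$. Outside an event of probability $O(h^m)$ for every $m$, uniformly in $r$,
\[
X_T^{[r-\Delta_h]}\le\hX^{r,h}\le X_T^{[r+\Delta_h]}.
\]
\end{lem}

\begin{proof}
We discard several events of probability $O(e^{-cL_h^2})$. First, we may assume that $\sup_{t\le T}|W_t|\le L_h$, and that $|W_t-W_{u_k}|\le L_h\sqrt{u_{k+1}-u_k}$ on every step. Then, until the method stops,
\[
|\hR_t/\hR_{u_k}-1|\le CL_h\sqrt h,\qquad h/2\le\hR_t\le CL_h.
\]

\emph{Step 1: the number of steps.} Put
\[
V_k=\sum_{j<k}\frac{u_{j+1}-u_j}{\hR_{u_j}^2},\qquad M_k=\sigma\sum_{j<k}\frac{W_{u_{j+1}}-W_{u_j}}{\hR_{u_j}}.
\]
From $\log(1+x)\le x$ we get $\log(\hR_{u_k}/r)\le KT-\mu\sigma^2V_k+M_k$. We may assume that the martingale $\exp(\mu M_k-\frac12\mu^2\sigma^2V_k)$ stays below $e^{L_h^2}$. Then $V_k\le CL_h^2$. Every step, except possibly the last, increases $u_k$ or $V_k$ by $h$. So the limit of $L_h^3/h$ steps is not reached.

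\emph{Step 2: the defect.} Write $\hR_t=r+\int_0^t\phi(\hR_u)du+\sigma W_t-\mathcal N_t$. By Taylor's formula and \eqref{phi}, on $[u_k,u_{k+1}]$,
\[
\mathcal N_t-\mathcal N_{u_k}=\sigma\phi'(\hR_{u_k})\int_{u_k}^t(W_u-W_{u_k})\,du+O(h^2L_h^3).
\]
The first term is $O(h^{3/2}L_h)$. At $t=u_{k+1}$ it is conditionally centred Gaussian, with variance at most $Ch^3$. By the exponential martingale inequality, we may assume that the partial sums of these Gaussian terms are at most $hL_h^{5/2}$ in absolute value. Hence $\sup|\mathcal N|\le ChL_h^6$.

\emph{Step 3: comparison.} Let $D$ be $R^{[r+\Delta_h]}-\hR$ or $\hR-R^{[r-\Delta_h]}$. We consider it until the method stops or the exact solution involved is absorbed. While $D\ge0$, the bound $\phi'\ge-2K$ gives $d(e^{2Kt}D_t)\ge\pm e^{2Kt}d\mathcal N_t$, with the respective sign. Integrating by parts,
\[
e^{2Kt}D_t\ge\Delta_h-C\sup|\mathcal N|\ge\Delta_h/2.
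\]
So $D>h$ throughout. In particular, if the method stops because $\hR\le h$, the lower solution has already been absorbed. The claim follows.
\end{proof}

Lemmas \ref{bracket} and \ref{comp} give $\E|X_T-\hX^{R_0,h}|\le C\Delta_h$. As in \eqref{interp}, $\E|X_T-\hX^{R_0,h}|^p\le Ch^{1-\eps}$. This method uses at most $1+L_h^3/h$ increasing evaluation times. It therefore attains the order $1/p$ in $\mathcal S_n$.

For $\mathcal A_n$, fix a small tolerance $\tol$ and let $h_j=2^{-j}\tol$. Let $j_*$ be the first index with $h_{j_*}\le\tol^{2p+2}$. For $j=0,1,\dots$ compute, on the same Brownian path,
\[
\hX_j^\pm=\hX^{R_0\pm\Delta_{h_j},\,h_j}.
\]
Stop when $\hX_j^+-\hX_j^-\le\tol$ or $j=j_*$, and return $\hX_j^-$. By Lemma \ref{bracket}, outside an event of probability $O(\tol^m)$ for every $m$,
\[
X_T^{[R_0-2\Delta_{h_j}]}\le\hX_j^-\le X_T\le\hX_j^+\le X_T^{[R_0+2\Delta_{h_j}]}\qquad\text{for all }j\le j_*.
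\]
Lemma \ref{comp} and Markov's inequality give $\P(\hX_j^+-\hX_j^->\tol)\le C\Delta_{h_j}/\tol$. The expected number of evaluations is thus at most
\[
C\frac{L_{h_0}^3}{h_0}+C\sum_{j<j_*}\frac{\Delta_{h_j}}{\tol}\,\frac{L_{h_{j+1}}^3}{h_{j+1}}\le C\,\frac{\log^{11}(1/\tol)}{\tol}.
\]
The error exceeds $\tol$ with probability at most $C\Delta_{h_{j_*}}/\tol\le C\,\tol^{2p}$. By the Cauchy--Schwarz inequality and the moment bounds, its $L^p$ norm is at most $C\,\tol$. The minimal error in $\mathcal A_n$ therefore lies between $c/n$ and $C(\log n)^{11}/n$. This completes the proof of Theorem \ref{opt}.\qed

\section{Multilevel Monte Carlo and conclusion}\label{secmlmc}

\subsection{Splitting on the coupling error}

Consider the level $h=2^{-l}T$, $l\ge1$, with $k_*=2^{l-1}$ coarse steps. We want to estimate the mean of
\[
P=f(\X_T^h)-f(\X_T^{2h}).
\]
Let $\varrho=h^{q\wedge\nu}$, and let $D_k$ be the gaps of Lemma \ref{two}. Let $n_k$ be the smallest power of two that is at least $1\vee\max_{j\le k}D_j/\varrho$.

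A particle carries the state $(A,\X^h,\X^{2h})$ and its own history. Start with one particle. At each time $2kh$ with $1\le k<k_*$, replace every particle by $n_k/n_{k-1}$ copies, where $n_k$ is computed from its history. Each copy has weight $1/n_k$ and continues with independent noise. Thus a pair of paths is duplicated whenever its gap doubles. Let $\widehat P$ be the weighted sum of the values of $P$ over the final particles.

\begin{prop}\label{split}
We have $\E\widehat P=\E P$. For every $\eps>0$, $\mathrm{Var}(\widehat P)\le Ch^{2(q\wedge\nu)-\eps}$, and the expected cost of $\widehat P$ is at most $Ch^{-1-\eps}$.
\end{prop}

\begin{proof}
We have $n_{k_*}\le2+2\max_kD_k/\varrho$, and $r_q(p)\to q\wedge\nu$ as $p\downarrow1$. Theorem \ref{main}, \eqref{Theta} and H\"older's inequality give
\begin{equation}\label{count}
\E[\Theta^mn_{k_*}]\le Ch^{-\eps}\qquad\text{for all }m\ge0,\ \eps>0.
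\end{equation}

Let $G$ be a nonnegative functional of the history up to time $2(k+1)h$. By induction on $k$,
\[
\E\sum_iG^i=\E[n_kG].
\]
Here the sum runs over the particles that make the coarse step from $2kh$, and the right side refers to a single unsplit path. With $G=1$, this and \eqref{count} give the cost bound.

Put $M_k=\E[P\mid\F_{2kh}]$. Splitting preserves weighted sums, so
\[
\widehat P-\E P=\sum_{k<k_*}\sum_i\frac{M^i_{k+1}-M^i_k}{n^i_k}.
\]
Given the particle system at time $2kh$, the terms of the inner sum are independent and centred. Hence $\widehat P$ is unbiased. Summation by parts gives
\[
\mathrm{Var}(\widehat P)=\sum_{k<k_*}\E\,\frac{M_{k+1}^2-M_k^2}{n_k}
\le\E\Big[\frac{M_{k_*}^2}{n_{k_*}}+\sum_{k<k_*}M_{k+1}^2\Big(\frac1{n_k}-\frac1{n_{k+1}}\Big)\Big].
\]
To bound $M_k$, compare each scheme with the exact solution restarted from its state at time $2kh$. The constant in Theorem \ref{main} is polynomial in the initial data. Together with Lemma \ref{comp}, that theorem gives
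\[
|M_k|\le CD_k+C\Theta^Ch^{-\eps}\varrho\le C\Theta^Ch^{-\eps}\varrho\,n_k.
\]
By Lemma \ref{two}, $n_{k+1}/n_k\le C\Theta^C$. Therefore
\[
\mathrm{Var}(\widehat P)\le Ch^{-2\eps}\varrho^2\,\E\Big[\Theta^C\Big(n_{k_*}+\sum_{k<k_*}\frac{n_{k+1}}{n_k}(n_{k+1}-n_k)\Big)\Big]
\le Ch^{-2\eps}\varrho^2\,\E[\Theta^Cn_{k_*}].
\]
We conclude with \eqref{count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mlmc}]
Average independent copies of $\widehat P$ on each level $l\ge1$, and of $f(\X_T^T)$ on level zero, and add the averages. We apply the complexity theorem of Giles \cite[Section 2]{Gi}. It assumes bias $O(h^{a_1})$, level variance $O(h^{a_2})$ and expected level cost $O(h^{-a_3})$, with $2a_1\ge a_2\wedge a_3$. It provides numbers of levels and samples that give accuracy $\tol$ at expected cost $O(\tol^{-2})$ if $a_2>a_3$, and $O(\tol^{-2-(a_3-a_2)/a_1})$ if $a_2<a_3$.

By Theorem \ref{main} and Proposition \ref{split} we may take $a_1=(q\wedge\nu)-\eps$, $a_2=2a_1$ and $a_3=1+\eps$. Recall that $\nu>\frac12$. For the Milstein scheme, $a_2>a_3$ when $\eps$ is small. For the Euler scheme, $a_3-a_2=3\eps$.
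\end{proof}

\subsection{Conclusion}

With absorption at zero, the Milstein scheme keeps its classical order for the CEV model exactly when $\alpha\ge\frac12$ and $4p\alpha(1-\alpha)\le1$. In all other cases the loss is shared by every method on a uniform grid. It does not affect the complexity of computing expectations of Lipschitz payoffs, provided that separating pairs of paths are split.

For $p\ge p_*$ we have identified the exponents, but not possible logarithmic factors. Our lower bound in the SABR case does not cover adaptive methods or methods that use the integrals $J$.

\section{Proofs of the preliminary lemmas}\label{proofs}

\subsection{On the local error}

By It\^o's formula, \eqref{Y} reads $dY_t=G_t\,dt+H_t\,dW_t$, where
\begin{equation}\label{GH}
\begin{aligned}
G_t&=b(y)+\iota\,b'(y)A_{t_k}y^\alpha\Delta W_t,\\
H_t&=A_{t_k}y^\alpha\big[1+\iota\big(\alpha\kappa_{t_k}\Delta W_t+\xi\Delta B_t-b'(y)(t_{k+1}-t)\big)\big].
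\end{aligned}
\end{equation}

\begin{proof}[Proof of Lemma \ref{local}]
Put $z=\sqrt{h\Lambda_{t_k}}\,\chi_{k,t}$. Since $\sqrt h\,y_h^{\alpha-1}=h^{\eps_0/2}$ and $\Gamma_t\le h^{-\eps_0/10}$, we have $z\le2h^{3\eps_0/10}$. Moreover $h\le z^2$, $\kappa_{t_k}|\Delta W_t|\le z$, $|\Delta B_t|\le z$ and $\kappa_{t_k}|J_t|\le z^2$. Hence
\[
Y_t/y=1+\kappa_{t_k}\Delta W_t+O(z^2),\qquad A_t/A_{t_k}=1+\xi\Delta B_t+O(z^2).
\]
For small $h$ this gives the first assertions, and $\Lambda_t\asymp\Lambda_{t_k}$. Taylor's formula and $x|b''(x)|\le K$ give
\begin{align*}
A_tY_t^\alpha&=A_{t_k}y^\alpha\big(1+\alpha\kappa_{t_k}\Delta W_t+\xi\Delta B_t+O(z^2)\big),\\
b(Y_t)&=b(y)+b'(y)A_{t_k}y^\alpha\Delta W_t+O(yz^2).
\end{align*}
Compare with \eqref{GH}. Both $\beta_t=(G_t-b(Y_t))/Y_t$ and $\delta_t=H_t/(A_tY_t^\alpha)-1$ are $O(z)$ for Euler and $O(z^2)$ for Milstein, that is, $O(z^{2q})$.
\end{proof}

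\subsection{On the scheme close to zero}

\begin{proof}[Proof of Lemma \ref{occ}]
By Lemma \ref{local}, before $\tau_1$ the drift of $A^mY^s$, divided by $A^mY^s$, is
\[
s\Big(\frac{b(Y)}Y+\beta\Big)+\frac{m(m-1)}2\xi^2+ms\rho\xi\kappa(1+\delta)-\frac{s(1-s)}2\kappa^2(1+\delta)^2\le C-c\Lambda.
\]
Thus $e^{-Ct}A_t^mY_t^s+c\int_0^te^{-Cu}A_u^mY_u^s\Lambda_u\,du$, stopped at $\tau_1$, is a nonnegative supermartingale. So is $e^{-Ct}Y_t^a$, stopped at $\tau_1$. Taking expectations proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{esc}]
Let $t_k<\tau_0\wedge\zeta$, $t_k\le t\le t_{k+1}\wedge\tau_0$ and $\hat y=y\vee y_h$. We have $\sqrt h\,\hat y^\alpha\le h^{\eps_0/2}\hat y$. By \eqref{thr}, \eqref{Y} and \eqref{GH}, for small $h$,
\[
|Y_t-y|\le Khy+C\Gamma_t^4\sqrt h\,\hat y^\alpha\le\hat y/2,\qquad|G_t|\le C\hat y.
\]
Hence $Y_t+2y_h\ge\hat y/2$ and $|G_t|\le C(Y_t+2y_h)$. So $e^{-Ct}(Y_{t\wedge\tau_0\wedge\zeta}+2y_h)$ is a nonnegative supermartingale, as is $e^{-Kt}X_t$. Apply the maximal inequality to both, from time $\tau$.
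\end{proof}

\subsection{On two step sizes}

\begin{proof}[Proof of Lemma \ref{two}]
Here $\lesssim$ means at most $C\Theta^C$ times, and $\bar h=h^{1\wedge\nu}$. For one step from any $y\ge0$,
\begin{equation}\label{onestep}
|\X_{t_{k+1}}-y-A_{t_k}y^\alpha\Delta W_{t_{k+1}}|\lesssim\bar h.
\end{equation}
If $y\le\ell_h$, this follows from $y+\sqrt h\,y^\alpha\le2h^\nu$. Otherwise, the drift and correction terms in \eqref{scheme} are $\lesssim h+\iota hy^{2\alpha-1}\lesssim\bar h$. The negative part of $y+A_{t_k}y^\alpha\Delta W_{t_{k+1}}$ is at most $|A_{t_k}\Delta W_{t_{k+1}}|^{2\nu}\lesssim h^\nu$. This proves \eqref{onestep}. Young's inequality gives
\begin{equation}\label{young}
\sqrt h\,|x^\alpha-y^\alpha|\le(h^\nu)^{1-\alpha}|x-y|^\alpha\le h^\nu+|x-y|.
\end{equation}

Let $x,x_1,x_2$ be the fine values at times $t_{2k},t_{2k+1},t_{2k+2}$. By \eqref{onestep}, $|x_1-x|\lesssim\sqrt h\,x^\alpha+\bar h$. It follows that $\sqrt h\,|x_1^\alpha-x^\alpha|\lesssim\bar h$: use \eqref{young} if $x\le h^\nu$, and $|x_1^\alpha-x^\alpha|\le x^{\alpha-1}|x_1-x|$ otherwise. Also $|A_{t_{2k+1}}-A_{t_{2k}}|\lesssim\sqrt h$. Applying \eqref{onestep} twice, we obtain
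\[
|x_2-x-A_{t_{2k}}x^\alpha(W_{t_{2k+2}}-W_{t_{2k}})|\lesssim\bar h.
\]
Compare this with \eqref{onestep} for the coarse scheme, and use \eqref{young}.
\end{proof}

\subsection{On the exact process}

\begin{proof}[Proof of Lemma \ref{abs}]
By \eqref{lamp}, on $\{X^y_{T/8}>0\}$,
\[
0<e^{-KT/8}R^y_{T/8}\le R^y_0+\sigma Z,\qquad Z=\int_0^{T/8}e^{-Ku}\frac{A_u}\sigma\,dW_u.
\]
The law of $Z$ does not depend on $(y,\sigma)$. It is a nondegenerate Gaussian in the CEV case, and a nondegenerate Gaussian given $B$ in the SABR case. So $\P(Z\le-R^y_0/\sigma)\ge c$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{small}]
We work on $\{\theta\le T/4,\ X^y_\theta>0\}$. It\^o's formula for $e^{-Ku}(X^y_u)^s$, localized before absorption, gives
\[
\E\Big[\int_\theta^tA_u^2(X^y_u)^{s-1/\nu}\mathbf 1_{\{X^y_u>0\}}\,du\ \Big|\ \F_\theta\Big]\le C(X^y_\theta)^s.
\]
The variable $\Psi=(1+\sup_{u\le T}X^y_u)^2/\inf_{u\le T}A_u^2$ has bounded moments of all orders. Since $0<1/\nu-s<2$, the integral is at least $T/(4\Psi)$ on $\{X^y_t>0\}$. Outside this event $D_t=0$. Lemma \ref{comp} and H\"older's inequality give
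\[
cD_\theta\le\E[D_t\mid\F_\theta]\le C\,\E[D_t^p\Psi^{p-1}\mid\F_\theta]^{1/p}\,(X^y_\theta)^{s(1-1/p)}.
\]
Raise this to the power $p$, divide by $(X^y_\theta)^{s(p-1)}$, and take expectations. Finally, H\"older's inequality and Lemma \ref{mom} give $\E[D_t^p\Psi^{p-1}]\le C(\E D_t^p)^s$.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{mom}]
Let $m\ge2$ and $Z_k=Y_{t_k\wedge\zeta}$, so that $\X_{t_k}\le|Z_k|$. Each increment of $Z$ is the sum of a term bounded by $Kh|Z_k|$ and a martingale difference. By \eqref{thr}, the conditional $L^m$ norm of the latter is at most $C\sqrt h\,(1+A_{t_k})^2(1+|Z_k|)^\alpha$. Burkholder's and Young's inequalities give
\[
\E\max_{j\le k}|Z_j|^m\le Cx_0^m+Ch\sum_{j<k}\E\big[|Z_j|^m+(1+A_{t_j})^{2m/(1-\alpha)}\big].
\]
Gronwall's lemma concludes. The argument for $X$ is the same, after localization.
\end{proof}

\begin{proof}[Proof of Lemma \ref{comp}]
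By pathwise uniqueness and absorption, two solutions coincide once they meet. So $D\ge0$. The drift of $D$ lies in $[-KD,KD]$, and its local martingale part is a martingale by Lemma \ref{mom}.
\end{proof}

\end{document}
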